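\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Clique immersions in $t$-chromatic graphs on at most $3t$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An immersion of $K_t$ in a graph consists of $t$ vertices, joined pairwise by edge-disjoint paths. The immersion analogue of Hadwiger's conjecture asserts that every graph of chromatic number $t$ contains one. It is proved that every $t$-chromatic graph on at most $3t$ vertices contains an immersion of a complete graph on $(1-o(1))t$ vertices. In particular, the conjecture holds asymptotically for graphs of independence number three.

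The proof rests on a dichotomy that needs no bound on the number of vertices. Let a graph have a $t$-colouring whose optimality is certified by a positive fractional clique. Then either its blow-ups contain clique immersions of asymptotically the conjectured order, or for some $s$ all but $s$ of its vertices can be partitioned into two induced subgraphs of minimum degree at least $t+s$.
\end{abstract}

\section{Overview}

All graphs considered here are finite and simple. An \DEF{immersion} of $K_t$ in a graph $G$ is a set of $t$ vertices together with edge-disjoint paths, one joining each pair of them. It is \DEF{strong} if none of the $t$ vertices is an internal vertex of one of the paths. We write $\im(G)$ for the largest $t$ such that $G$ contains an immersion of $K_t$, strong or not.

DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide \cite{DDFMMS} showed that minimum degree $200t$ forces a strong immersion of $K_t$. One motivation for their work was the following conjecture of Abu-Khzam and Langston \cite{AL}. Its strong form had been proposed earlier by Lescure and Meyniel \cite{LM}.

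\begin{conjecture}
\label{conj}
Every graph $G$ satisfies $\im(G)\ge\chi(G)$.
\end{conjecture}

The conjecture holds when $\chi(G)\le7$ \cite{LM,DKMO}. The minimum degree sufficient for a $K_t$-immersion was lowered to $11t+7$ by Dvo\v{r}\'ak and Yepremyan \cite{DY}, and to $7t+7$ by Gauthier, Le and Wollan \cite{GLW}. The latter authors also proved that chromatic number $3.54t+4$ suffices.

Much recent work concerns graphs whose order is a small multiple of their chromatic number. Fox, Pach and Suk \cite{FPS} proved the conjecture for $t$-chromatic graphs on at most $(1.64-o(1))t$ vertices. They use Gallai's theorem that a $t$-critical graph on at most $2t-2$ vertices has a disconnected complement. Dahlke \cite{Da} settled the case of independence number two, where a $t$-critical graph has at most $2t-1$ vertices, and Deng and Wu \cite{DW} extended this to strong immersions. By contrast, Hadwiger's conjecture fails for graphs of independence number two \cite{OAI}. For independence number three, a theorem of Bustamante \cite{Bu} gives clique immersions, with additional properties, of order about $\frac49\chi(G)$.

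The main result of this paper gives the conjectured constant in a range where Gallai's theorem does not apply.

\begin{theorem}
\label{main}
For every $\varepsilon>0$ there is $t_0$ such that every graph $G$ with chromatic number $t\ge t_0$ and at most $3t$ vertices satisfies $\im(G)\ge(1-\varepsilon)t$.
\end{theorem}

Since $|V(G)|\le\alpha(G)\chi(G)$, we obtain the following.

\begin{corollary}
\label{cor}
Graphs $G$ of independence number at most three satisfy $\im(G)\ge(1-o(1))\chi(G)$ as $\chi(G)\to\infty$.
\end{corollary}

These results fall short of Conjecture \ref{conj} in two ways: they are asymptotic, and they restrict the order of the graph. The restriction enters only at the last step of the proof, so we state separately what holds without it.

The \DEF{blow-up} $F[N]$ of a graph $F$ is obtained by replacing each vertex $v$ by a clique $\{v^1,\dots,v^N\}$, and each edge by a complete bipartite graph. We say that $F$ is \DEF{tightly $t$-coloured} if it comes with positive vertex weights $y$ and a partition into $t$ independent sets, called \DEF{classes}, such that every independent set has weight at most $1$ and every class has weight exactly $1$. In this case $\chi(F[N])=tN$ for all $N$. We call $F$ \DEF{good} if $\im(F[N])\ge(1-o(1))tN$ as $N\to\infty$. A vertex is \DEF{universal} in a graph if it is adjacent to all the other vertices.

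\begin{theorem}
\label{dichotomy}
Let $F$ be a tightly $t$-coloured graph that is not good. Then $V(F)$ has a partition $(P,S,P')$, with $P$ and $P'$ nonempty, such that the following holds with $s=|S|$. For each $Q\in\{P,P'\}$, the subgraph induced by $Q$ has minimum degree at least $t+s$, and at least $2(t-s)-|Q|$ vertices are universal in this subgraph.
\end{theorem}

Section \ref{sect:prelim} collects lemmas which reduce the problem to one about fractional packings of paths. Theorem \ref{dichotomy} is proved in Section \ref{sect:dich}, and Theorem \ref{main} is derived from it in Section \ref{sect:main}.

\section{Preliminary results}
\label{sect:prelim}

The lemmas of this section use standard methods. The first shows that a few missing paths do little harm.

\begin{lemma}
\label{repair}
Let $T\subseteq V(G)$, and suppose that all but at most $q$ of the pairs in $T$ can be joined by edge-disjoint paths. Then $\im(G)\ge|T|-6\lceil\sqrt q\,\rceil$. In particular, deleting at most $q$ edges from a graph decreases $\im$ by at most $6\lceil\sqrt q\,\rceil$.
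\end{lemma}

\begin{proof}
It suffices to find the immersion in the graph on $T$ whose edges are the joined pairs. Let $d=\lceil\sqrt q\,\rceil$. We may assume that $|T|>6d$. Delete the vertices with more than $d$ non-neighbours; there are at most $2d$ of them. Set aside a set $W$ of $4d$ further vertices. Any two of the remaining vertices have at least $2d$ common neighbours in $W$. Join the nonadjacent pairs among them, one at a time, by paths of length two through $W$. At each step, at most $2(d-1)$ common neighbours are excluded by earlier paths, so this succeeds.
\end{proof}

Given a family of walks with nonnegative weights, the \DEF{load} of an edge is the total weight of the walks using it, counted with multiplicity. A \DEF{routing} on $T\subseteq V(F)$ is a weighted family of paths, each joining two vertices of $T$, such that every edge has load at most $1$ and every pair in $T$ is joined with total weight at most $1$. Its \DEF{defect} is $\binom{|T|}2$ minus the total weight of its paths. We may allow walks in place of paths, since a walk can be shortened to a path without increasing any load.

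To turn routings into immersions we use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn \cite{Ka}]
\label{kahn}
For every $k$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that a hypergraph has edges of size at most $k$, with nonnegative weights. Suppose that the edges containing any one vertex have total weight at most $1$, and those containing any two given vertices have total weight at most $\delta$. Then it has a matching whose size is at least $1-\varepsilon$ times the total weight.
\end{theorem}

\begin{lemma}
\label{round}
Let $F$ have a routing on $T$ of defect at most $q$. Then in $F[N]$, all but $(q+o(1))N^2$ of the pairs in $\{v^i:v\in T,\ 1\le i\le N\}$ can be joined by edge-disjoint paths.
\end{lemma}

\begin{proof}
Among the routings of defect at most $q$, choose one maximizing the total weight of the paths of length one. We claim that every edge $uv$ with $u,v\in T$ has weight $1$ as a path. This is a fractional form of \cite[Lemma 5.1]{DDFMMS}. If it fails, increase the weight of the path $uv$ by a small $\xi>0$. If the pair $u,v$ was already joined with weight $1$, take weight $\xi$ from a longer $u$--$v$ path $Q$. If the edge $uv$ already had load $1$, take weight $\xi$ from a longer path $R$ containing it. If both occur, add weight $\xi$ to a path in $(R-uv)\cup Q$ with the same ends as $R$. The result is a routing that contradicts our choice.

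In $F[N]$, join all adjacent pairs by their edges. For the other pairs, form a hypergraph with one vertex for each edge of $F[N]$ and one for each pair still to be joined. Let $v_1\dots v_m$ be a path of the routing with weight $x>0$ and $m\ge3$. Each of its lifts $v_1^{i_1}\dots v_m^{i_m}$ gives a hyperedge of weight $xN^{2-m}$, consisting of the edges of the lift and the pair of its ends. By the claim, these lifts avoid the edges already used.

Each vertex of the hypergraph lies in hyperedges of total weight at most $1$. Any two elements of a hyperedge determine at least three vertices of the lift, so they lie together in hyperedges of total weight $O(1/N)$. The total weight of the hyperedges is $N^2$ times that of the paths with $m\ge3$. Now apply Theorem \ref{kahn}.
\end{proof}

Next we approximate an arbitrary graph by a blow-up. The fractional chromatic number is denoted by $\chi_f$.

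\begin{lemma}
\label{reduce}
For every $\eta\in(0,1)$ there is $M$ such that the following holds for every graph $G$ of sufficiently large order $n$. There are a graph $H$ on $k$ vertices, where $1/\eta\le k\le M$, and an integer $N$ with $n/2\le kN\le n$, such that
\begin{enumerate}
\item[\rm(i)] a subgraph of $G$ can be obtained from $H[N]$ by deleting at most $\eta n^2$ edges, and
\item[\rm(ii)] $\chi(G)\le N\chi_f(H)+\eta n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\lceil4/\eta\rceil$ and $\gamma=\eta/4$, and let $\delta\le\eta/8$ be sufficiently small in terms of $b$ and $\gamma$. Apply Szemer\'edi's Regularity Lemma (see \cite{KS}) to the complement $\overline G$. It gives a partition $V_0,V_1,\dots,V_k$ with $1/\eta\le k\le M$, $|V_0|\le\delta n$ and $|V_1|=\dots=|V_k|=N$, in which all but at most $\delta k^2$ pairs $(V_i,V_j)$ are $\delta$-regular. Let $H$ have vertex set $\{1,\dots,k\}$, with $i$ and $j$ \emph{nonadjacent} precisely when $(V_i,V_j)$ is $\delta$-regular and has density at least $\gamma$ in $\overline G$. Identify the clique of $H[N]$ replacing $i$ with $V_i$. Then the number of edges of $H[N]$ missing from $G$ is at most $n^2/(2k)+\delta n^2+\gamma n^2/2\le\eta n^2$. This proves (i).

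Take an optimal fractional colouring of $H$ which covers each vertex with weight exactly $1$. Split each of its sets $I$ into $\lceil|I|/b\rceil$ sets of size at most $b$. The resulting fractional colouring $\mu$ has total weight at most $\chi_f(H)+k/b$.

For each $I$ in turn, choose $\lfloor(1-\gamma)\mu_IN\rfloor$ disjoint independent sets of $G$, each consisting of one previously unused vertex from every $V_i$ with $i\in I$. At least $\gamma N$ vertices of each $V_i$ remain unused throughout. Hence these sets, which are cliques of $\overline G$, exist by the slicing and embedding lemmas for regular pairs \cite{KS}. Give each leftover vertex its own colour. The number of colours is at most
$$N\chi_f(H)+n/b+\gamma n+\delta n+b2^M,$$
which gives (ii) for large $n$.
\end{proof}

The last two lemmas concern \DEF{networks}, that is, graphs with nonnegative edge capacities. A weighted family of walks is \DEF{feasible} if no load exceeds the corresponding capacity. Hu's two-commodity flow theorem \cite{Hu} concerns two pairs of vertices, each with a demand. It states that a feasible family of paths joining each pair with the demanded weight exists if and only if every cut has capacity at least the total demand of the pairs it separates. We need the following well-known consequence.

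\begin{lemma}
\label{stars}
Let $a,b$ be vertices of a network, possibly equal, and let $\delta(u)\ge0$ for every other vertex $u$. Give each of $(a,u)$ and $(b,u)$ the demand $\delta(u)$. If every cut has capacity at least the total demand it separates, then some feasible family of paths meets all the demands.
\end{lemma}

\begin{proof}
Let $q=\sum_u\delta(u)$. Add vertices $a^*$ and $b^*$, each joined to every $u$ by an edge of capacity $\delta(u)$, and give each of $(a,a^*)$ and $(b,b^*)$ the demand $q$. A cut separating $a$ from $a^*$ contains the edge $a^*u$ for every $u$ on the side of $a$, and similarly for $b$. Thus Hu's condition holds. In the resulting family, the edges at $a^*$ and $b^*$ are saturated by the paths that end there. Delete the last edge of every path.
\end{proof}

\begin{lemma}
\label{twin}
Consider a feasible family of walks in a network, and a vertex $a$ at which no walk ends. Suppose that the walks starting at $a$ have total weight $q$, and that the passages of walks through $a$ have total weight at most $q$. Replace $a$ by two vertices $a^1,a^2$, and each edge $au$ by edges $a^1u$ and $a^2u$ with capacities $c_1(u)\le c_2(u)$ whose sum is the old capacity. If\/ $\sum_uc_1(u)\ge2q$, then the walks can be rerouted feasibly so that those which started at $a$ start at $a^1$. Only their steps at $a$ are changed.
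\end{lemma}

\begin{proof}
Let $g(u)$ be the load on $au$ due to first steps of walks starting at $a$, and let $h(u)$ be the rest of its load. Then $\sum g(u)=q$ and $\sum h(u)\le2q$. Move all the starts to $a^1$, and divide each passage equally between $a^1$ and $a^2$. The load of $a^1u$ now exceeds its capacity by
$$e(u)=g(u)+\tfrac12h(u)-c_1(u),$$
and $\sum_ue(u)\le0$. Whenever $e(u)>0$, divert weight $e(u)$ from the edge $a^1u$ to paths $a^1wa^2u$ with $e(w)<0$. We can do this so that each $w$ is used with total weight at most $-e(w)$.

All edges at $a^1$ are now within capacity. If $e(u)>0$, then $a^2u$ has load $g(u)+h(u)-c_1(u)\le c_2(u)$. If $e(u)\le0$, then $a^2u$ has load at most $\frac12h(u)-e(u)\le c_1(u)\le c_2(u)$.
\end{proof}

\section{Proof of Theorem \ref{dichotomy}}
\label{sect:dich}

Throughout this section $F$ is tightly $t$-coloured, with weights $y$. An independent set is \DEF{tight} if it has weight $1$, whether or not it is a class. A \DEF{hitting set} is a set of vertices meeting every tight set. We fix a smallest hitting set $U$ and write
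$$|U|=t+r.$$
Since $U$ meets every class, $r\ge0$.

The plan is to choose the terminals of a routing from $U$, and to let each class build its share of the paths from about half the capacity of the edges incident with it. The minimality of $U$ ensures that a class meeting $U$ only once can reach all of $U$. At most $r$ classes meet $U$ more than once, and they only have to reach one another. They can do so unless one of them has a very small separation, and such a separation yields the partition in the theorem.

The set $U$ plays the role of the closed neighbourhood of a vertex of minimum degree in the arguments for independence number two \cite{Da,DW}. The use of paths alternating between an independent set and the other vertices, with the sets $S$ below as the relevant cuts, appears in the work of Bustamante \cite{Bu}. The exchange in Lemma \ref{sep}(ii) is a form of Kempe change.

For a vertex set $X$, let $N(X)$ be the set of vertices with a neighbour in $X$, and let $N[X]=X\cup N(X)$. Since the weights are positive, every tight set is a maximal independent set. Hence $N[v]$ is a hitting set for every vertex $v$, and
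\begin{equation}
\label{deg}
\deg(v)\ge t+r-1.
\end{equation}
Let $(X,X')$ be a partition of a class into two nonempty sets, and put
$$P=V(F)\setminus N[X'],\qquad S=N(X)\cap N(X'),\qquad P'=V(F)\setminus N[X].$$
As the class is a maximal independent set, these three sets partition $V(F)$, with $X\subseteq P$ and $X'\subseteq P'$. We call $(P,S,P')$ a \DEF{separation} of \DEF{order} $|S|$. There may be edges between $P$ and $P'$.

\begin{lemma}
\label{sep}
Every separation has the following properties, as well as those obtained by exchanging $X,P$ with $X',P'$.
\begin{enumerate}
\item[\rm(i)] Every independent subset of $P$ has weight at most $y(X)$. If $J$ is a tight set disjoint from $S$, then $y(J\cap P)=y(X)$.
\item[\rm(ii)] If $X\cap U=\emptyset$, then $|U\cap(P\cup S)|\le|S|$.
\item[\rm(iii)] Every $v\in P$ satisfies $|N[v]\cap P|\ge t+r-|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
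An independent subset of $P$ stays independent when $X'$ is added, so its weight is at most $1-y(X')=y(X)$. The symmetric bound holds in $P'$. A tight set contained in $P\cup P'$ must attain both bounds. This proves (i).

For (ii), it suffices to show that $(U\cap P')\cup S$ is a hitting set, since its size is then at least $|U|$. Suppose that a tight set $J$ avoids it. Then $X\cup(J\cap P')$ is independent, has weight $1$ by (i), and avoids $U$. This is a contradiction.

For (iii), it suffices to show that $(N[v]\cap P)\cup S$ is a hitting set. If a tight set $J$ avoids it, then $(J\cap P)\cup\{v\}$ is an independent subset of $P$ of weight $y(X)+y(v)$, contrary to (i).
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}
\label{route}
If every separation has order at least $r/2$, then $F[2]$ has a routing of defect at most $t$ on a set of $2t$ vertices.
\end{lemma}

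\begin{proof}
The \DEF{type} of a class $I$ is $\min\{|I\cap U|,3\}$. If $t_i$ classes have type $i$, then
\begin{equation}
\label{types}
t_1+t_2+t_3=t\qquad\text{and}\qquad t_2+2t_3\le r.
\end{equation}
Each class has \DEF{roots} in $F$ and two \DEF{terminals} in $F[2]$. A class of type 1 has as its root its vertex $a$ in $U$, and its terminals are $a^1$ and $a^2$. In any other class we choose two vertices $a,b$ of $U$ as roots, and its terminals are $a^1$ and $b^1$.

For distinct classes $I$ and $K$, define the \DEF{share} $d(I,K)$ by the following table.
$$
\begin{array}{c|ccc}
&K\text{ of type }1&K\text{ of type }2&K\text{ of type }3\\ \hline
I\text{ of type }1&1/2&1&1\\
I\text{ of type }2&0&1/2&3/4\\
I\text{ of type }3&0&1/4&1/2
\end{array}
$$
For each class $I$ we shall construct a weighted family $\mathcal W_I$ of walks in $F[2]$. It joins each terminal of $I$ to each terminal of every other class $K$ with weight $d(I,K)$, and it uses only edges $p^iz^j$ with $p\in I$ and $z\notin I$. Moreover, the following will hold for all adjacent $p\in I$, $z\in K$ and all $i\in\{1,2\}$.
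\begin{enumerate}
\item[(A)] If $I$ and $K$ have the same type, then $\mathcal W_I$ puts load at most $\frac12$ on each of $p^iz^1$ and $p^iz^2$.
\item[(B)] If $I$ has smaller type than $K$, then there is a number $\lambda=\lambda(p^i,z)\in[0,\frac12]$ such that the loads on $p^iz^1$ and $p^iz^2$, respectively, are at most $\frac12+\lambda$ and $\frac12-\lambda$ in $\mathcal W_I$, and at most $\frac12-\lambda$ and $\frac12+\lambda$ in $\mathcal W_K$. We have $\lambda=0$ unless $z$ is a root, and each root $z$ of $K$ satisfies
$$\sum_{p\in I\cap N(z)}\bigl(\lambda(p^1,z)+\lambda(p^2,z)\bigr)=d(I,K).$$
\end{enumerate}
By (A) and (B), the families together put load at most $1$ on every edge. Since $d(I,K)+d(K,I)=1$, they join any two terminals of different classes with weight $1$. Thus they form the required routing.

We treat the classes in order of increasing type. The numbers $\lambda$ in (B) are defined when the class of smaller type is treated. Let $I$ be the current class, with roots $a$ and $b$, where $a=b$ if $I$ has type 1. The construction of $\mathcal W_I$ has four steps.

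\bigskip
\noindent(1) \emph{An auxiliary network.}
\smallskip

The network is bipartite. One side is $I$, and the vertices on the other side are called \DEF{nodes}. Let $z$ be a vertex in a class $K\ne I$. If the type of $K$ is at most that of $I$, then $z$ gives two nodes $z^1,z^2$, and we put $c(z^1)=c(z^2)=1$. Otherwise $z$ gives one node, also called $z$, and we put $c(z)=2$. A node $u$ arising from $z$ is joined to every neighbour of $z$ in $I$ by an edge of capacity $c(u)$. Every node has a neighbour, because $I$ is a maximal independent set.

Put $\delta(u)=d(I,K)$ if $u$ is a terminal of $K$, or if $u$ is the single node arising from a root of $K$. Put $\delta(u)=0$ for all other nodes. The table shows that
\begin{equation}
\label{cap}
2\delta(u)\le c(u)\quad\text{for every node }u.
\end{equation}
Let $q=\sum_u\delta(u)=2\sum_{K\ne I}d(I,K)$. By (\ref{types}),
\begin{equation}
\label{q}
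\begin{aligned}
q&=t_2-1+\tfrac32t_3\le r&&\text{if $I$ has type 2,}\\
q&=\tfrac12t_2+t_3-1\le\tfrac12r&&\text{if $I$ has type 3.}
\end{aligned}
\end{equation}

\bigskip
\noindent(2) \emph{The demands $\delta(u)$ from each of $a$ and $b$ to every node $u$ can be met in this network.}
\smallskip

We verify the condition of Lemma \ref{stars}. Consider a cut, and let $X$ be the set of vertices of $I$ that it separates from $a$. If $X=\emptyset$, then each node $u$ separated from $a$ contributes at least $c(u)$ to the capacity and $2\delta(u)$ to the demand, so (\ref{cap}) suffices. Otherwise, let $(P,S,P')$ be the separation given by $X$ and $X'=I\setminus X$. Every node $u$ arising from $S$ is incident with an edge of the cut, so these nodes contribute at least $2|S|\ge r$ to its capacity.

If $b\in X$, then $I$ has type 2 or 3, and the cut separates demand exactly $q$. This is at most $r$ by (\ref{q}).

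Suppose that $b\in X'$. A node arising from $P'$ has a neighbour in $X'$. If such a node is separated from $a$, then by (\ref{cap}) its own edges in the cut pay for its demand. It remains to show that the nodes arising from $P\cup S$ have total demand at most $2|S|$. If $I$ has type 3, this demand is at most $2q\le r\le2|S|$. If $I$ has type 1 or 2, then $X\cap U=\emptyset$. By (\ref{cap}), the nodes arising from any one vertex have total demand at most $2$, and they have none unless the vertex is in $U$. So the demand is at most $2|U\cap(P\cup S)|$, which is at most $2|S|$ by Lemma \ref{sep}(ii).

Fix a feasible family of paths meeting the demands exactly, and regard them as starting at $a$ or $b$.

\bigskip
\noindent(3) \emph{Doubling the vertices of $I$.}
\smallskip

Replace each $p\in I$ by $p^1$ and $p^2$, and each edge $pu$ by edges $p^1u$ and $p^2u$. If $u$ arises from a class of smaller type than $I$, give these edges capacities $\frac12-\lambda(u,p)$ and $\frac12+\lambda(u,p)$, respectively. Otherwise give each of them capacity $c(u)/2$.

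If $p$ is not a root, or if $I$ has type 1, then the two capacities are always equal. In this case we divide every path containing $p$ equally between $p^1$ and $p^2$. For a class of type 1, this joins each of its terminals to each node $u$ with weight $\delta(u)$.

If $I$ has type 2 or 3, we apply Lemma \ref{twin} at $a$ and then at $b$. The paths starting at one root have total weight $q$. Only the paths starting at the other root pass through it, each at most once, and the rerouting at $a$ creates no new passage through $b$. By (B), for a root $p$ the edges at $p^1$ have total capacity
$$C=\deg(p)-\sum_{K\text{ of smaller type than }I}d(K,I).$$
We must check that $C\ge2q$. For type 2, we obtain from (\ref{deg}), (\ref{types}) and (\ref{q}) that
$$C\ge t+r-1-t_1\ge2t_2+3t_3-1\ge2q.$$
For type 3 we have $t_3\ge1$, and so
$$C\ge t+r-1-t_1-\tfrac34t_2\ge r\ge2q.$$
Thus in all cases we obtain a feasible family of walks joining each terminal of $I$ to each node $u$ with weight $\delta(u)$. The capacities ensure (A), as well as the bounds that (B) imposes on $\mathcal W_I$ on the edges to classes of smaller type.

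\bigskip
\noindent(4) \emph{Doubling the remaining nodes.}
\smallskip

Let $z$ lie in a class $K$ of larger type than $I$. Each edge $p^iz$ has load at most $1$. Define $2\lambda(p^i,z)$ to be the part of this load due to last steps of walks ending at $z$. Replace $z$ by $z^1$ and $z^2$, let all walks that ended at $z$ end at $z^1$, and divide each passage through $z$ equally between $z^1$ and $z^2$. Writing $\lambda=\lambda(p^i,z)$, the loads of $p^iz^1$ and $p^iz^2$ are at most
$$2\lambda+\tfrac12(1-2\lambda)=\tfrac12+\lambda\qquad\text{and}\qquad\tfrac12(1-2\lambda)=\tfrac12-\lambda.$$
No walk ends at $z$ unless $z$ is a root. If it is a root, then $z^1$ is a terminal, and the walks ending there have total weight $2d(I,K)$. This gives the remaining requirements of (B) on $\mathcal W_I$, and completes the construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Suppose first that every separation has order at least $r/2$. We show that $F$ is good.

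For a positive integer $m$, the graph $F[m]$ is tightly $mt$-coloured, with weights $y(v^i)=y(v)$ and classes $\{v^i:v\in I\}$. A set is a hitting set of $F[m]$ if and only if it contains all copies of all vertices of some hitting set of $F$. So the smallest hitting sets of $F[m]$ have size $mt+mr$. The orders of the separations are also multiplied by $m$, and hence Lemma \ref{route} applies to $F[m]$. Lemmas \ref{round} and \ref{repair} now give
$$\im(F[2mN])\ge\bigl(2mt-6\sqrt{mt}-o(1)\bigr)N\qquad\text{as }N\to\infty.$$
Since $m$ is arbitrary and $\im(F[N])$ is nondecreasing in $N$, the graph $F$ is good.

As $F$ is assumed not to be good, there is a separation $(P,S,P')$ whose order $s$ satisfies $r\ge2s+1$. By symmetry it suffices to consider $P$. By Lemma \ref{sep}(iii), every vertex of $P$ has at least $t+r-s-1\ge t+s$ neighbours in $P$.

At least $t-s$ classes avoid $S$. By Lemma \ref{sep}(i), each of them meets $P$ in a set of weight $y(X)>0$. Hence at least $2(t-s)-|P|$ of them meet $P$ in exactly one vertex. Such a vertex has weight $y(X)$, the largest possible weight of an independent subset of $P$. It is therefore adjacent to all other vertices of $P$.
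\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sect:main}

When there are at most $3t$ vertices, the smaller side of the partition in Theorem \ref{dichotomy} has enough universal vertices to supply its missing edges. The edge-colouring argument for this is the one used in \cite[Section 5]{DDFMMS}.

\begin{lemma}
\label{small}
Every tightly $t$-coloured graph $F$ on at most $3t$ vertices is good.
\end{lemma}

\begin{proof}
Suppose not, and take $P,S,P'$ and $s$ as in Theorem \ref{dichotomy}, with $|P|\le|P'|$. Let $e=|P|-t-s$. Every vertex of $P$ has at most $e-1$ non-neighbours in $P$ other than itself; in particular $e\ge1$. Since $2|P|\le3t-s$, we have $2(t-s)-|P|\ge e$. So there is a set $W\subseteq P$ of $e$ vertices, each adjacent to all other vertices of $P$.

By Vizing's theorem, the complement of the subgraph induced by $P\setminus W$ has a proper edge-colouring with the elements of $W$ as colours. Join each nonadjacent pair $u,v$ in $P\setminus W$ by the path $uwv$, where $w$ is the colour of $uv$, and join each adjacent pair by its edge. This gives an immersion of $K_{t+s}$, and hence a routing of defect $0$ on $t$ vertices. By Lemmas \ref{round} and \ref{repair}, $F$ is good, a contradiction.
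\end{proof}

\begin{lemma}
\label{frac}
If $|V(H)|\le3\chi_f(H)$, then $\im(H[N])\ge(1-o(1))N\chi_f(H)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By linear programming duality, there are nonnegative vertex weights $y$ of total $\chi_f(H)$ such that every independent set has weight at most $1$. Deleting the vertices of weight $0$ does not change $\chi_f$, so we may assume that $y$ is positive. Let $\mu$ be a rational optimal fractional colouring. By complementary slackness, it covers every vertex with weight exactly $1$, and $y(I)=1$ whenever $\mu_I>0$.

Choose a positive integer $m$ such that all the numbers $m\mu_I$ are integers. Taking $m\mu_I$ disjoint copies of each $I$ makes $H[m]$ tightly $t$-coloured, with $t=m\chi_f(H)$. It has at most $3t$ vertices, so it is good by Lemma \ref{small}. The result follows because $H[N]$ contains $H[m][\lfloor N/m\rfloor]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
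Let $\eta\in(0,\frac13)$ be small in terms of $\varepsilon$. Let $G$ have chromatic number $t$ and order $n\le3t$, where $t$ is large. Take $H$, $k$ and $N$ from Lemma \ref{reduce}. Let $H^+$ be obtained from $H$ by adding $p=\lceil2\eta n/N\rceil$ universal vertices. Since $N\le n/k\le\eta n$, we have $2\eta n\le pN\le3\eta n$. By Lemma \ref{reduce}(ii),
$$N\chi_f(H^+)=N\chi_f(H)+pN\ge t-\eta n+pN\ge t.$$
It also follows that
$$3N\chi_f(H^+)\ge n-3\eta n+3pN\ge n+pN\ge(k+p)N,$$
so Lemma \ref{frac} applies to $H^+$. As $N\ge n/(2M)$, the order of $H^+$ is bounded in terms of $\eta$, and $N\to\infty$ as $t\to\infty$. There are thus only finitely many possibilities for $H^+$, and for large $t$ we obtain $\im(H^+[N])\ge(1-\eta)t$.

The graph $H^+[N]$ has at most $2n$ vertices, so at most $6\eta n^2$ of its edges lie outside $H[N]$. By Lemma \ref{reduce}(i), deleting at most $7\eta n^2$ edges from $H^+[N]$ leaves a subgraph of $G$ together with isolated vertices. Lemma \ref{repair} now gives
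$$\im(G)\ge(1-\eta)t-6\bigl\lceil3t\sqrt{7\eta}\,\bigr\rceil\ge(1-\varepsilon)t,$$
provided that $\eta$ is small enough and $t$ is large enough.
\end{proof}

The bound $3t$ is needed only because of Lemma \ref{small}. If every tightly coloured graph were good, the same deduction would give $\im(G)\ge\chi(G)-o(n)$ for all $n$-vertex graphs $G$. The case left open is that of a partition as in Theorem \ref{dichotomy} in which both $P$ and $P'$ have more than $(3t-s)/2$ vertices.

\end{document}
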